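\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Discrete H\"older spaces and semigroups]{Discrete H\"older spaces and a short
proof of their characterization via the heat and Poisson semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadias and De Le\'on-Contreras characterized the discrete H\"older and Zygmund spaces
of every positive order through the heat and Poisson semigroups of the discrete
Laplacian. We give a short, self-contained proof of their theorem. Pointwise estimates
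for the differences of the heat kernel are replaced by one application of the
Cauchy--Schwarz inequality to a Poisson random variable. The Poisson semigroup is then
compared directly with the heat semigroup. No induction on the order of smoothness is
needed.
\end{abstract}

\maketitle

\section{Introduction}

The classical H\"older classes on $\R^n$ measure smoothness by the size of the
increments of a function and of its derivatives. At integer orders the natural condition
involves second differences, and leads to the classes of Zygmund \cite{Zygmund}.
Taibleson \cite{Tai} and Stein \cite[Chapter V]{Stein} described the whole scale by the
size of the time derivatives of the Gauss and Poisson integrals. Such descriptions make
the regularity of fractional operators easy to study, and they have been sought for many
other operators. See for instance \cite{DT,HL} for Schr\"odinger operators, and
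\cite{GP} for Markov semigroups under a curvature condition.

For the discrete Laplacian, the characterization is due to Abadias and De
Le\'on-Contreras \cite{AD}. The discrete heat kernel has no scaling and no Gaussian upper
bound, and they overcame this through a detailed study of differences of Bessel
functions. With Mahillo \cite{ADM}, they later refined those estimates and extended the
result to Besov spaces. Bui and Duong \cite{BD}, in their work on Hardy, Besov and
Triebel--Lizorkin spaces on $\Z$, obtained related kernel estimates by repeated
integration by parts in a Fourier integral. Our aim is to prove the theorem of \cite{AD}
without any pointwise estimate for the heat kernel or its differences.

We keep the definitions of \cite{AD}. For $f:\Z\to\R$, let
\begin{gather*}
\delta_{right}f(n)=f(n)-f(n+1),\qquad \delta_{left}f(n)=f(n)-f(n-1),\\
\Delta_df(n)=f(n+1)-2f(n)+f(n-1).
\end{gather*}
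By a \emph{difference of order $m$} we mean a product of $m\in\N_0=\N\cup\{0\}$ factors,
each equal to $\delta_{right}$ or $\delta_{left}$. For $\alpha>0$, $\alpha\notin\N$, the
H\"older space $C^\alpha(\Z)$, introduced in \cite{CRSTV}, consists of the $f$ such that
\[
\sup_{n\neq n'}\frac{|Df(n)-Df(n')|}{|n-n'|^{\alpha-[\alpha]}}<\infty
\]
for every difference $D$ of order $[\alpha]$. The Zygmund class $Z_1$ consists of the $f$
such that
\[
\frac{f}{1+|\cdot|}\in\ell^\infty(\Z)\quad\text{and}\quad
\sup_{j\neq0}\frac{\|f(\cdot+j)+f(\cdot-j)-2f\|_\infty}{|j|}<\infty .
\]
For an integer $\alpha\ge2$, we write $f\in Z_\alpha$ if
$f/(1+|\cdot|^\alpha)\in\ell^\infty(\Z)$ and $Df\in Z_1$ for every difference $D$ of
order $\alpha-1$. The sequences in these spaces may be unbounded.

The heat semigroup $W_t=e^{t\Delta_d}$ and the Poisson semigroup
$P_y=e^{-y\sqrt{-\Delta_d}}$ act by convolution with the kernels
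\[
G(t,j)=e^{-2t}I_j(2t),\qquad P(y,j)=\int_0^\infty\mu_y(t)G(t,j)\,dt,\qquad
\mu_y(t)=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}},
\]
where $I_j(2t)=\sum_{b\ge0}t^{2b+|j|}/(b!\,(b+|j|)!)$ is the modified Bessel function.
Let $\X$ be the Banach space of sequences with
\[
\|f\|_\X=\sum_{j\in\Z}\frac{|f(j)|}{1+j^2}<\infty .
\]
Given $\alpha>0$, put $k=[\alpha/2]+1$ and $l=[\alpha]+1$, and define
\begin{align*}
\Lambda_H^\alpha&=\Big\{f:\ \frac{f}{1+|\cdot|^\alpha}\in\ell^\infty(\Z),\quad
 \sup_{t>0}\,t^{k-\alpha/2}\|\partial_t^kW_tf\|_\infty<\infty\Big\},\\
\Lambda_P^\alpha&=\Big\{f\in\X:\ \sup_{y>0}\,y^{l-\alpha}
 \|\partial_y^lP_yf\|_\infty<\infty\Big\}.
\end{align*}
The result we prove is the main theorem of \cite{AD}.

\begin{theorem}\label{main}
Let $\alpha>0$.
\begin{itemize}
\item[(A.1)] If $\alpha\notin\N$, then $\Lambda_H^\alpha=C^\alpha(\Z)$.
\item[(A.2)] If $\alpha\in\N$, then $\Lambda_H^\alpha=Z_\alpha$.
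\item[(B.1)] If $\alpha\notin\N$ and $f\in\X$, then
$f\in C^\alpha(\Z)\iff f\in\Lambda_H^\alpha\iff f\in\Lambda_P^\alpha$.
\item[(B.2)] If $\alpha\in\N$ and $f\in\X$, then
$f\in Z_\alpha\iff f\in\Lambda_H^\alpha\iff f\in\Lambda_P^\alpha$.
\end{itemize}
\end{theorem}

The proof rests on three observations. First, the inequality
\begin{equation}\label{intro}
|\delta_{right}W_tf|^2\le t^{-1}W_t(f^2)
\end{equation}
can be iterated, and it holds for unbounded $f$. It therefore gives the smoothing
estimates of all orders, the decay as $t\to\infty$, and the passage from increments to
the semigroup. Second, both generators are bounded operators on suitable weighted
spaces, so the semigroup law, differentiability and continuity at time zero need no
separate proofs. Third, one splitting of a sequence in $\Lambda_P^\alpha$ gives both the
heat estimate and the growth condition required by $\Lambda_H^\alpha$ and $Z_\alpha$.

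The individual tools are known, and our contribution is the shorter route through them.
Inequality \eqref{intro} is a weak form of the reverse Poincar\'e inequality of
Bakry--\'Emery theory, see \cite{BGL} and, for graphs, \cite{KKRT,Munch}. We derive it
from the Chen--Stein identity \cite{Chen}, using Cauchy--Schwarz as in Chernoff's
$\sqrt n$-lemma \cite{Chernoff}. The convexity argument in Lemma \ref{poissonkernel} is
the one behind P\'olya's criterion \cite{Polya}. Raising and lowering the order of a
derivative, symmetrizing, and smoothing at the scale of the increment go back to
\cite{Tai,Stein} and are also used in \cite{AD}. Passing from the heat to the Poisson
condition by subordination is done in \cite{DT}, and splitting by powers of $I-P_y$ is
standard in approximation theory \cite{BB}. Apart from the classical integral
\eqref{laplace}, everything we use is proved below. We do not recover the pointwise heat
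kernel estimates of \cite{AD,ADM}, which have their own interest.

Section \ref{semigroups} contains the estimates for the two semigroups, and Section
\ref{proof} the proof of Theorem \ref{main}. The letter $C$ stands for a positive
constant whose value may vary. It may depend on $f$ and on fixed exponents, but never on
$t$, $y$, $h$, $n$ or $j$.

\section{Discrete Gaussian and Poisson semigroups}\label{semigroups}

Let $\tau f(n)=f(n+1)$ and $\delta=\delta_{right}=I-\tau$. Then
\begin{equation}\label{shift}
\delta_{left}=-\tau^{-1}\delta,\qquad
\Delta_d=-\delta_{right}\delta_{left}=\tau^{-1}\delta^2 .
\end{equation}
Thus every difference of order $m$ equals $\delta^m$ up to a sign and a translation.

\subsection{Discrete heat kernel}

For $\gamma\ge0$, the operators $\tau^{\pm1}$ are bounded on the Banach space with norm
$\sup_n|f(n)|(1+|n|)^{-\gamma}$. On this space,
\[
\exp(t\Delta_d)=e^{-2t}e^{t\tau}e^{t\tau^{-1}}
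=\sum_{a,b\ge0}p_t(a)p_t(b)\,\tau^{a-b},\qquad p_t(a)=e^{-t}\frac{t^a}{a!}.
\]
The coefficient of $\tau^j$ is $G(t,j)=G(t,-j)$, so this exponential is $W_t$. Hence, on
sequences of polynomial growth, $W_t$ is a semigroup commuting with $\tau$, with $W_0=I$
and $\partial_tW_t=\Delta_dW_t$ for $t\ge0$. The same formula gives the familiar
representation (see \cite[Chapter II]{Feller})
\[
W_tf(n)=\E f(n+S_t),\qquad S_t=N-N',
\]
where $N$ and $N'$ are independent Poisson variables of mean and variance $t$. In
particular, $W_t$ preserves positivity, fixes constants, contracts $\ell^\infty(\Z)$ and
commutes with the reflection $n\mapsto-n$. Also,
\begin{equation}\label{mgf}
\E S_t^2=2t,\qquad \E e^{zS_t}=e^{2t(\cosh z-1)},\quad z\in\C .
\end{equation}
Taking $z=\pm(1+t)^{-1/2}$, for which $\cosh z-1\le z^2$, we find
$\E e^{|S_t|/\sqrt{1+t}}\le2e^2$. Therefore
\begin{equation}\label{moments}
\E|S_t|^\gamma\le C(1+t)^{\gamma/2},\qquad \gamma\ge0 .
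\end{equation}

\begin{lemma}\label{key}
Let $f$ have polynomial growth and let $D$ be a difference of order $m\in\N_0$. Then,
with the convention $0^0=1$,
\[
|DW_tf(n)|^2\le\Big(\frac mt\Big)^m\,W_t(f^2)(n),\qquad t>0,\ n\in\Z .
\]
\end{lemma}

\begin{proof}
The case $m=0$ is Jensen's inequality. Since $t\,p_t(a-1)=a\,p_t(a)$, we have
$\E\psi(N+1)=\E[(N/t)\psi(N)]$ for every $\psi$ of polynomial growth, and likewise for
$N'$. By independence,
\begin{align*}
\delta_{right}W_tf(n)&=\E\big[(1-N/t)\,f(n+S_t)\big],\\
\delta_{left}W_tf(n)&=\E\big[(1-N'/t)\,f(n+S_t)\big].
\end{align*}
As $\E(1-N/t)^2=1/t$, the Cauchy--Schwarz inequality gives the case $m=1$. If
$D=D_1\cdots D_m$ with each $D_i$ of order one, write
$DW_t=(D_1W_{t/m})\cdots(D_mW_{t/m})$. Apply the case $m=1$ to each factor in turn,
using that $W_{t/m}$ preserves inequalities.
\end{proof}

\begin{lemma}\label{heat}
Let $m\in\N_0$, $t>0$ and $n\in\Z$.
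\begin{itemize}
\item[(i)] If $f$ is bounded, then
$\|\delta^mW_tf\|_\infty\le m^{m/2}t^{-m/2}\|f\|_\infty$.
\item[(ii)] If $|f(j)|\le C(1+|j|)^\gamma$ with $\gamma\ge0$, then
$|\delta^mW_tf(n)|\le Ct^{-m/2}(1+|n|+\sqrt t)^\gamma$.
\item[(iii)] If $m\ge1$ and $f(j)=o(|j|^m)$ as $|j|\to\infty$, then
$\delta^mW_tf(n)\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow at once from Lemma \ref{key} and \eqref{moments}. For (iii),
given $\varepsilon>0$ we have $f(j)^2\le C_\varepsilon+\varepsilon j^{2m}$ for all $j$.
The same two estimates yield
$\limsup_{t\to\infty}|\delta^mW_tf(n)|^2\le C\varepsilon$, with $C$ depending only on
$m$.
\end{proof}

\subsection{Discrete Poisson kernel}

We use the classical identity (see \cite[Chapter III, \S2]{Stein})
\begin{equation}\label{laplace}
\int_0^\infty\mu_y(t)e^{-t\lambda^2}\,dt=e^{-y\lambda},\qquad y>0,\ \lambda\ge0 .
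\end{equation}
By \eqref{mgf}, $\sum_jG(t,j)e^{ij\theta}=e^{-4t\sin^2(\theta/2)}$. Thus $P(y,\cdot)$ is
an even probability distribution, and
\begin{equation}\label{symbol}
\sum_{j\in\Z}P(y,j)e^{ij\theta}=e^{-2y|\sin(\theta/2)|}.
\end{equation}

\begin{lemma}\label{poissonkernel}
For $y>0$ and $j\in\Z$ we have $P(y,j)\le 2y/(y^2+j^2)$.
\end{lemma}

\begin{proof}
Let $\varphi(\theta)=e^{-2y\sin(\theta/2)}$ on $[0,2\pi]$, so that
$2\pi P(y,j)=\int_0^{2\pi}\varphi(\theta)\cos j\theta\,d\theta$. Since
$\sin(\theta/2)\ge\theta/\pi$ on $[0,\pi]$, we get $y^2P(y,j)\le y/2$. Since
$\sin(\theta/2)$ is concave on $[0,2\pi]$, the function $\varphi$ is convex, and two
integrations by parts give
\[
2\pi j^2P(y,j)=\int_0^{2\pi}\varphi''(\theta)(1-\cos j\theta)\,d\theta
\le2\big(\varphi'(2\pi)-\varphi'(0)\big)=4y .
\]
Adding the two bounds, $(y^2+j^2)P(y,j)\le(\frac12+\frac2\pi)y\le2y$.
\end{proof}

In particular, $P_y|f|$ is finite for $f\in\X$. Such an $f$ has polynomial growth, and
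Fubini's theorem gives
\begin{equation}\label{sub}
P_yf(n)=\int_0^\infty\mu_y(t)W_tf(n)\,dt .
\end{equation}

\begin{lemma}\label{poisson}
There is a bounded operator $A$ on $\X$ such that $A^2=-\Delta_d$ and $P_y=\exp(-yA)$
for $y>0$. Moreover, every $f\in\X$ satisfies
\begin{itemize}
\item[(i)] $|AP_yf(n)|\le Cy^{-1}P_{y/2}|f|(n)$, with an absolute constant $C$;
\item[(ii)] $\sup_{|n|\le y}P_y|f|(n)=o(y)$ as $y\to\infty$.
\end{itemize}
Consequently, $\|AP_yf\|_\infty\le Cy^{-1}\|f\|_\infty$, and $AP_yf(n)\to0$ as
$y\to\infty$ for each $n$.
\end{lemma}

\begin{proof}
Since $\max\{|n|,|n-j|\}\ge|j|/2$, we have
\[
\sum_{n\in\Z}\frac1{(1+n^2)(1+(n-j)^2)}\le\frac C{1+j^2}.
\]
So convolution with any kernel that is $O(1/(1+j^2))$ is bounded on $\X$. This applies
to $\Delta_d$, to $P_y$ by Lemma \ref{poissonkernel}, and to the operator $A$ with kernel
\[
\frac1{2\pi}\int_0^{2\pi}2\sin(\theta/2)\cos j\theta\,d\theta=\frac1{\pi(1/4-j^2)} .
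\]
This last kernel is summable, with Fourier series $2|\sin(\theta/2)|$. Comparing Fourier
series and using \eqref{symbol}, we get $A^2=-\Delta_d$ and $\exp(-yA)=P_y$ on
$\ell^1(\Z)$. Both identities extend to $\X$, in which $\ell^1(\Z)$ is dense.

For (i), note that
\[
|\partial_y\mu_y(t)|=\frac1y\Big|1-\frac{y^2}{2t}\Big|\,\mu_y(t)\le\frac Cy\,\mu_{y/2}(t).
\]
This bound allows us to differentiate \eqref{sub} under the integral sign, and (i)
follows because $AP_yf=-\partial_yP_yf$.

For (ii), if $|n|\le y$ then $y^2+j^2\le3(y^2+(n-j)^2)$. By Lemma \ref{poissonkernel},
\[
P_y|f|(n)\le6y\sum_{j\in\Z}\frac{|f(j)|}{y^2+j^2},
\]
and the sum tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $\alpha>0$. The numbers $l$ and $2k$ are the least integer and the least even
integer greater than $\alpha$, so $2k\in\{l,l+1\}$. Set
\[
q=\begin{cases}1,&\alpha\notin\N,\\2,&\alpha\in\N,\end{cases}\qquad
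s=l-q\in\N_0,\qquad \beta=\alpha-s\in(0,1].
\]
For $f:\Z\to\R$ we always write $g=\delta^sf$, and we consider the conditions
\begin{align}
|f(n)|&\le C(1+|n|)^\alpha, && n\in\Z,\tag{G}\label{G}\\
\|(I-\tau^h)^qg\|_\infty&\le Ch^\beta, && h\in\N,\tag{D}\label{D}\\
\|\delta^mW_tf\|_\infty&\le Ct^{(\alpha-m)/2}, && t>0.\tag{H$_m$}
\end{align}
By \eqref{shift} and the heat equation, the definitions take the following form.
\begin{itemize}
\item $f\in\Lambda_H^\alpha$ if and only if \eqref{G} and (H$_{2k}$) hold.
\item For $\alpha\notin\N$, $f\in C^\alpha(\Z)$ if and only if \eqref{D} holds.
\item For $\alpha\in\N$, $f\in Z_\alpha$ if and only if \eqref{G} and \eqref{D} hold and
$|g(n)|\le C(1+|n|)$.
\end{itemize}
Condition \eqref{G} implies $f(n)=o(|n|^l)$ as $|n|\to\infty$. We work under this weaker
assumption for the moment, because it is the one that the Poisson condition will first
provide.

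\begin{lemma}\label{size}
If $\alpha\notin\N$, then \eqref{D} implies \eqref{G}.
\end{lemma}

\begin{proof}
By \eqref{D}, $|\delta^sf(n)|\le|\delta^sf(0)|+C|n|^\beta$. Summing $s$ times from the
origin raises the exponent to $\beta+s=\alpha$.
\end{proof}

\begin{lemma}\label{order}
Let $f(n)=o(|n|^l)$. If \textup{(H$_m$)} holds for one integer $m>\alpha$, then it holds
for every integer $m>\alpha$.
\end{lemma}

\begin{proof}
Since $\delta^{m+1}W_tf=\delta W_{t/2}(\delta^mW_{t/2}f)$, Lemma \ref{heat}(i) shows that
(H$_m$) implies (H$_{m+1}$). If $m>\alpha$, then $m\ge l$, and Lemma \ref{heat}(iii)
gives
\[
\delta^mW_tf(n)=-\int_t^\infty\Delta_d\,\delta^mW_uf(n)\,du .
\]
Under (H$_{m+2}$) the integrand is at most $Cu^{(\alpha-m)/2-1}$ in absolute value, so
(H$_m$) follows. These two steps connect any two integers greater than $\alpha$.
\end{proof}

\begin{theorem}\label{DH}
Let $f(n)=o(|n|^l)$. Then \eqref{D} and \textup{(H$_{2k}$)} are equivalent, and they
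imply
\begin{equation}\label{approx}
\|g-W_tg\|_\infty\le Ct^{\beta/2},\qquad t>0 .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{D}. Fix $n$ and put $\psi(j)=g(n+j)+g(n-j)-2g(n)$. For either value of $q$
we have $|\psi(j)|\le C|j|^\beta$, uniformly in $n$. The operator $\Delta_dW_t$
annihilates constants and commutes with translations and with the reflection, so
$\Delta_dW_t\psi(0)=2\Delta_dW_tg(n)$. As $-\Delta_d$ is a difference of order two,
Lemma \ref{key} and Jensen's inequality give
\[
|\Delta_dW_tg(n)|^2\le t^{-2}\,\E\,\psi(S_t)^2\le Ct^{-2}\,(\E S_t^2)^\beta
\le Ct^{\beta-2}.
\]
This is (H$_{s+2}$). Since $s+2>\alpha$, Lemma \ref{order} yields (H$_{2k}$).

Conversely, assume (H$_{2k}$). By Lemma \ref{order}, (H$_{s+2}$) and (H$_{l}$) hold,
that is,
\[
\|\partial_tW_tg\|_\infty\le Ct^{\beta/2-1},\qquad
\|\delta^qW_tg\|_\infty\le Ct^{(\beta-q)/2}.
\]
Integrating the first bound from $0$ gives \eqref{approx}. Since
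$I-\tau^h=(I+\tau+\dots+\tau^{h-1})\delta$,
\[
\|(I-\tau^h)^qg\|_\infty\le2^q\|g-W_tg\|_\infty+h^q\|\delta^qW_tg\|_\infty
\le Ct^{\beta/2}+Ch^qt^{(\beta-q)/2}.
\]
The choice $t=h^2$ gives \eqref{D}.
\end{proof}

We now compare the two semigroups. By Lemma \ref{poisson}, a sequence $f\in\X$ belongs
to $\Lambda_P^\alpha$ exactly when $\|A^lP_yf\|_\infty\le Cy^{\alpha-l}$ for all $y>0$.

\begin{theorem}\label{HP}
Let $f\in\X$. Then $f\in\Lambda_H^\alpha$ if and only if $f\in\Lambda_P^\alpha$.
\end{theorem}

\begin{proof}
We first check that $f\in\Lambda_P^\alpha$ is equivalent to
\begin{equation}\label{even}
\|\Delta_d^kP_yf\|_\infty=\|A^{2k}P_yf\|_\infty\le Cy^{\alpha-2k},\qquad y>0 .
\end{equation}
There is nothing to prove if $2k=l$. If $2k=l+1$, the two implications follow from Lemma
\ref{poisson} and the identities
\[
A^{l+1}P_yf=AP_{y/2}(A^lP_{y/2}f),\qquad
A^lP_yf(n)=\int_y^\infty A^{l+1}P_zf(n)\,dz .
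\]
The second identity holds because $A^lP_zf(n)=AP_z(A^{l-1}f)(n)\to0$ as $z\to\infty$.

Let $f\in\Lambda_H^\alpha$. By \eqref{sub} and the scaling
$\mu_y(t)=y^{-2}\mu_1(t/y^2)$,
\[
\|\Delta_d^kP_yf\|_\infty\le C\int_0^\infty\mu_y(t)\,t^{\alpha/2-k}\,dt
=Cy^{\alpha-2k}\int_0^\infty\mu_1(t)\,t^{\alpha/2-k}\,dt .
\]
The last integral is finite, since $\alpha/2-k<0$ and $\mu_1$ vanishes to infinite order
at $0$. Hence \eqref{even} holds and $f\in\Lambda_P^\alpha$.

Conversely, let $f\in\Lambda_P^\alpha$. By the binomial theorem,
\begin{equation}\label{split}
f=b_y+\sum_{i=1}^l(-1)^{i+1}\binom liP_{iy}f,\qquad b_y=(I-P_y)^lf .
\end{equation}
Since $I-P_y=\int_0^yAP_z\,dz$ and $z_1+\dots+z_l\ge(z_1\cdots z_l)^{1/l}$, we have
\[
\|b_y\|_\infty\le\int_{[0,y]^l}\|A^lP_{z_1+\dots+z_l}f\|_\infty\,dz_1\cdots dz_l
\le C\Big(\int_0^yz^{\alpha/l-1}\,dz\Big)^l\le Cy^\alpha .
\]
Apply $\delta^{2k}W_t$ to \eqref{split}. Using Lemma \ref{heat}(i) for $b_y$ and
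\eqref{even} for the other terms, we obtain
\[
\|\delta^{2k}W_tf\|_\infty\le Ct^{-k}\|b_y\|_\infty
+C\sum_{i=1}^l\|\delta^{2k}P_{iy}f\|_\infty\le Ct^{-k}y^\alpha+Cy^{\alpha-2k}.
\]
The choice $y=\sqrt t$ gives (H$_{2k}$).

It remains to prove \eqref{G}. Evaluate \eqref{split} at $n\ne0$ with $y=|n|$. By Lemma
\ref{poisson}(ii),
\[
|f(n)|\le C|n|^\alpha+o(|n|),\qquad |n|\to\infty .
\]
If $\alpha\ge1$, this is \eqref{G}. If $\alpha<1$, it says that $f(n)=o(|n|^l)$, as
$l=1$. Theorem \ref{DH} then gives \eqref{D}, and Lemma \ref{size} gives \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\alpha\notin\N$, Lemma \ref{size} shows that the elements of $C^\alpha(\Z)$ satisfy
\eqref{G}, as do those of $\Lambda_H^\alpha$. So (A.1) follows from Theorem \ref{DH}.

For $\alpha\in\N$, condition \eqref{G} is part of both definitions. By Theorem \ref{DH},
(A.2) reduces to showing that $|g(n)|\le C(1+|n|)$ when $f\in\Lambda_H^\alpha$. Here
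$\beta=1$ and $s=\alpha-1$. With $t=(1+|n|)^2$, estimate \eqref{approx} and Lemma
\ref{heat}(ii) give
\[
|g(n)|\le\|g-W_tg\|_\infty+|\delta^sW_tf(n)|\le Ct^{1/2}+Ct^{(\alpha-s)/2}\le C(1+|n|).
\]

Finally, (B.1) and (B.2) follow from (A.1), (A.2) and Theorem \ref{HP}.
\end{proof}

\end{document}
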